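\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\DeclareMathOperator{\Aut}{Aut}

\title[Symplectic resolutions via weights]{Symplectic resolutions of conical symplectic varieties via weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brion and Fu that describes the
symplectic resolutions of conical symplectic varieties in terms of Springer
resolutions. Contact geometry and Mori theory are replaced by an elementary
argument on the largest tangent weight of a $\C^*$-action.
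\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def}
Let $W \subset \C^N$ be an irreducible closed subvariety, smooth in
codimension $1$ and stable under scalar multiplication. Let $\omega$ be a
symplectic form on $W_{reg}$ of {\em weight one}, that is,
$\lambda^*\omega = \lambda\omega$ for $\lambda \in \C^*$. Following \cite{BF},
we call $W$ a {\em conical symplectic variety} if $\pi^*\omega$ extends to a
regular $2$-form $\Omega$ on $Z$ for every resolution $\pi: Z \to W$. The
resolution is {\em symplectic} when $\Omega$ is everywhere non-degenerate.
\end{definition}

Here a resolution is a proper birational morphism from a smooth variety; it
need not be projective.

The basic examples come from a semisimple group $G$, with Lie algebra $\fg$,
and a parabolic subgroup $P$. The moment map
$\mu: T^*_{G/P} \to \fg^* \simeq \fg$ is known as the {\em Springer map} of
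$G/P$. By \cite{R}, its image is the closure of a nilpotent orbit $\sO_P$. This
closure is a conical symplectic variety for the Kirillov--Kostant form, and
$\mu$ is a symplectic resolution of it whenever $\mu$ is birational. Fu
\cite{F} showed that nilpotent orbit closures have no other symplectic
resolutions.

The purpose of this note is to give a simple proof of the following more
general result, which is Theorem 2 of \cite{BF}.

\begin{theorem}[Brion--Fu]\label{main}
Let $W \subset \C^N$ be a conical symplectic variety and $\pi: Z \to W$ a
symplectic resolution. Then there is a flag variety $G/P$ with the following
properties.

(i) $Z$ is isomorphic to $T^*_{G/P}$.

(ii) Its Springer map $\mu: T^*_{G/P} \to \bar{\sO}_P$ is birational.

(iii) The linear span of $W$ can be identified with a quotient $\fg/L$ of the
vector space $\fg$, in such a way that the projection $p: \fg \to \fg/L$ maps
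$\bar{\sO}_P$ birationally onto $W$.

(iv) Under these identifications, $\pi = p \circ \mu$.

(v) When $W$ is normal, we have $L = 0$ and $W = \bar{\sO}_P$.
\end{theorem}

The proof in \cite{BF} builds on Namikawa's work \cite{N2} and goes through the
contact manifold $(Z \setminus \pi^{-1}(0))/\C^*$. When the projectivisation
$\PP W$ is singular, it uses the structure theorem for projective contact
manifolds \cite{KPSW}, which rests on Mori theory, then the Borel--Remmert
theorem, and finally an argument from \cite{N2} to recover the central fiber
$\pi^{-1}(0)$. When $\PP W$ is smooth, it uses a theorem of Beauville \cite{B}
together with \cite{F} or \cite{CMSB}. For normal $W$, one may instead combine
\cite{F} with Namikawa's later characterization of nilpotent orbit closures
\cite{N3}.

We use none of these results, and no case distinction. The $\C^*$-action lifts
to $Z$, and $\Omega$ pairs the tangent weights $k$ and $1-k$ at each fixed
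point. If the largest weight $m$ were at least $2$, the locus fixed by the
$m$-th roots of unity would be complete. This would produce a weight $\leq -m$,
and hence a weight $\geq m+1$. So all weights are $0$ or $1$, and $Z$ is a
cotangent bundle by the theorem of Bia{\l}ynicki-Birula. The coordinates of
$\pi$ are then vector fields on the base, and the theorem follows quickly.

Several ingredients are well known. The pairing of weights appears in the work
of Nakajima \cite{Nak} and Kaledin \cite{K}. Fu \cite{F} used it to identify the
{\em open} Bia{\l}ynicki-Birula cell of $Z$ with a cotangent bundle; see also
Proposition 6 of \cite{BF}. The difficulty in that approach is to show that this
cell is all of $Z$. The isotropy submanifold of the largest weight is a familiar
tool for circle actions on compact manifolds (see e.g.\ \cite{J}), and fixed
loci of roots of unity in symplectic resolutions are used in \cite{RZ} and
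\cite{LL}. What we have not found in the literature is the above argument
excluding all weights other than $0$ and $1$.

In the last section, we recover the precise form of the main theorem of
\cite{F}, which also keeps track of the group and of the symplectic form.

\section{Proof of Theorem \ref{main}}

We write $T_Y$ and $T^*_Y$ for the tangent and cotangent bundles of a smooth
variety $Y$. If $\C^*$ acts on $Y$ and fixes a point $y$, then $(T_yY)_k$
denotes the subspace of $T_yY$ on which $\lambda$ acts by $\lambda^k$. The
integers $k$ with $(T_yY)_k \neq 0$ are the {\em weights} at $y$; they are
constant along each connected component of $Y^{\C^*}$. We will need three
classical facts. In the first two, $Y$ is a smooth variety, possibly
disconnected, with a $\C^*$-action.

\begin{itemize}
\item[(A)] For any closed subgroup $\Gamma \subset \C^*$, the fixed locus
$Y^\Gamma$ is smooth, with tangent spaces $(T_yY)^\Gamma$ (see \cite{I}).

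\item[(B)] For any connected component $F$ of $Y^{\C^*}$, the cell
\[ Y_F = \{ y \in Y \mid \lim_{\lambda \to 0} \lambda \cdot y
\text{ exists and lies in } F \} \]
is locally closed in $Y$. Zariski locally on $F$, the limit map $Y_F \to F$ is
equivariantly isomorphic to the projection $F \times V \to F$, where
$V = \bigoplus_{k>0} (T_yY)_k$ for some $y \in F$. This is Theorem 4.1 of
\cite{BB}; the invariant affine open cover required there exists by \cite{S}.

\item[(C)] For any smooth complete variety $M$, the connected automorphism
group $\Aut^0(M)$ is an algebraic group with Lie algebra $H^0(M,T_M)$ (see
\cite{MO}).
\end{itemize}

The theorem is trivial if $W$ is a point, so we assume $\dim W > 0$. The first
step is known (cf.\ Proposition A.7 of \cite{N1}), but we include a proof. As in
\cite{K} and \cite{F}, the idea is to turn a vector field into a $1$-form.

\begin{lemma}\label{lift}
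In the setting of Theorem \ref{main}, the $\C^*$-action on $W$ lifts to $Z$,
and $\Omega$ has weight one.
\end{lemma}

\begin{proof}
Let $Z'$ be the total space of the pull-back of $\sO_{\PP W}(-1)$ to a
resolution of $\PP W$. The natural map $Z' \to W$ is proper, birational and
$\C^*$-equivariant. Since $Z$ and $Z'$ are smooth varieties, both proper over
$W$, the birational map between them and its inverse are defined in codimension
$1$. Hence $Z$ and $Z'$ have the same regular differential forms.

Let $E$ be the Euler vector field of $W$, viewed as a rational vector field on
$Z$ and on $Z'$. Both $E$ and $\Omega$ are regular on $Z'$. So the $1$-form
$i_E\Omega$ is regular on $Z'$, and therefore on $Z$. As $\Omega$ is
non-degenerate on $Z$, the field $E$ is regular on $Z$.

The integral curves of $E$ in $Z$ lie over the curves $s \mapsto e^s w$ in $W$.
Since $\pi$ is proper, they stay in a compact set for bounded time. Thus the
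flow $\phi_s$ of $E$ exists for all $s \in \C$, and
$\pi \circ \phi_s = e^s \pi$. As $\pi$ is birational, $\phi_s$ depends only on
$\lambda = e^s$. We obtain a holomorphic action $\C^* \times Z \to Z$ which
extends the rational map $(\lambda,z) \mapsto \pi^{-1}(\lambda\pi(z))$. Its graph
is the closure of the graph of this rational map, so the action is algebraic by
Zariski's main theorem. Finally, $\lambda^*\Omega = \lambda\Omega$ holds on a
dense open subset, and hence everywhere.
\end{proof}

The next statement is the heart of the proof.

\begin{proposition}\label{cotangent}
Let $Z$ be a smooth irreducible variety of positive dimension, with a
$\C^*$-action and a non-degenerate $2$-form $\Omega$ of weight one. Suppose that
there is a proper morphism $\pi: Z \to \C^N$ such that
$\pi(\lambda \cdot z) = \lambda\pi(z)$. Then $M = Z^{\C^*}$ is smooth, complete
and connected, and $Z$ is equivariantly isomorphic to $T^*_M$, where $\C^*$ acts
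by scalar multiplication in the fibers.
\end{proposition}

\begin{proof}
Since $\pi$ is proper, $\lim_{\lambda \to 0} \lambda \cdot z$ exists for every
$z \in Z$. Moreover, every point with non-trivial stabilizer lies in the
complete variety $\pi^{-1}(0)$. In particular, $M$ is non-empty and complete; it
is smooth by (A).

Let $S$ be the finite set of all weights of $Z$ at all points of $M$. For
$x \in M$, the relation $\lambda^*\Omega = \lambda\Omega$ shows that $(T_xZ)_k$
and $(T_xZ)_l$ are orthogonal unless $k+l = 1$. So $\Omega$ puts $(T_xZ)_k$ in
duality with $(T_xZ)_{1-k}$, and $S$ is stable under $k \mapsto 1-k$.

We claim that $S = \{0,1\}$. Otherwise, the largest element $m$ of $S$ is at
least $2$. Let $\Gamma$ be the group of $m$-th roots of unity and put
$Y = Z^\Gamma$. Then $Y$ is smooth and $\C^*$-stable. It is also complete, being
closed in $\pi^{-1}(0)$. By (A), the weights of $Y$ are exactly the elements of
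$S$ divisible by $m$. As $m$ is one of them, some point $y \in Y$ is not fixed by
$\C^*$. By completeness, the limit
\[ y_\infty = \lim_{\lambda \to \infty} \lambda \cdot y \]
exists in $Y$. Since $y \neq y_\infty$, fact (B) applied to the inverse action
shows that $Y$ has a negative weight $k$ at $y_\infty$. But $m$ divides $k$, so
$k \leq -m$. Thus $S$ contains $1-k \geq m+1$. This contradicts the choice of
$m$ and proves the claim.

As $Z$ has no negative weights, every cell $Z_F$ has dimension $\dim Z$ by (B),
and hence is open. These cells are disjoint and cover $Z$. It follows that $M$
is connected and $Z = Z_M$. By (B) again, $Z \to M$ is locally a product with a
vector space on which $\C^*$ acts with weight $1$. The transition maps commute
with scalar multiplication, so they are linear on the fibers. Therefore $Z$ is a
vector bundle over $M$, and as such it is isomorphic to the weight $1$ part of
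$T_Z|_M$. The map $v \mapsto \Omega(v,\cdot)$ identifies the latter with the
dual of the weight $0$ part, which is $T_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lift} and Proposition \ref{cotangent}, we may assume that
$Z = T^*_M$, with $M$ smooth, complete and connected, and that $\pi$ is
$\C^*$-equivariant. Put $G = \Aut^0(M)$. Its Lie algebra $\fg = H^0(M,T_M)$ is
the space of regular functions on $T^*_M$ that are homogeneous of degree $1$.
Evaluating these functions gives the $G$-equivariant moment map
$\mu: T^*_M \to \fg^*$. The coordinates $\xi_1, \ldots, \xi_N$ of $\pi$ are
homogeneous of degree $1$, so they belong to $\fg$. In other words,
\[ \pi = p \circ \mu, \quad \text{where} \quad
p = (\xi_1, \ldots, \xi_N): \fg^* \to \C^N \text{ is linear}. \]

The restriction of $\pi$ to any cotangent space is linear and proper, hence
injective. This means that the vector fields $\xi_i$ span every tangent space of
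$M$. So all $G$-orbits in $M$ are open, and $G$ acts transitively.

If $g \in G$ acts trivially on $\fg^*$, then $\pi \circ g = \pi$ on $T^*_M$, and
so $g = 1$ because $\pi$ is birational. Thus $G$ is a linear algebraic group. By
Borel's fixed point theorem, its radical fixes a point of $M$. Being normal in
$G$, the radical fixes every point, and hence is trivial. (This argument with
the radical also appears in \cite{N2}.) Therefore $G$ is semisimple and
$M = G/P$, where $P$ is parabolic as $M$ is complete. This proves (i), and $\mu$
is the Springer map of $G/P$.

The birational morphism $\pi$ is the composition of the surjections
$\mu: T^*_{G/P} \to \bar{\sO}_P$ and $p: \bar{\sO}_P \to W$, so both are
birational. No non-zero element of $\fg$ vanishes identically on $T^*_M$. Hence
$\bar{\sO}_P$ spans $\fg^*$, and $p(\fg^*)$ is the span of $W$. Identifying
$\fg^*$ with $\fg$ by the Killing form and taking $L = \ker p$, we get (ii),
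(iii) and (iv).

If $W$ is normal, then $H^0(Z,\sO_Z) = \C[W]$. In degree $1$, this says that
$\xi_1, \ldots, \xi_N$ span $\fg$. So $p$ is injective, which gives (v).
\end{proof}

\section{An application}

When $W$ is a nilpotent orbit closure in a semisimple Lie algebra $\fh$, the Lie
algebra $\fg$ constructed above may be larger than $\fh$. A few more lines give
the main theorem of \cite{F} in its original form.

\begin{theorem}[Fu]\label{fu}
Let $H$ be a simply connected semisimple group with Lie algebra $\fh$. Let
$\sO \subset \fh \simeq \fh^*$ be a nilpotent orbit, equipped with the
Kirillov--Kostant form, and $\pi: Z \to \bar{\sO}$ a symplectic resolution. Then
for some parabolic subgroup $Q \subset H$, there is an isomorphism
$Z \simeq T^*_{H/Q}$ which takes $\Omega$ to the canonical symplectic form and
$\pi$ to the Springer map.
\end{theorem}

\begin{proof}
Identify $Z$ with $T^*_M$ as in Proposition \ref{cotangent}. Let $x_i$ be local
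coordinates on $M$ and $y_i$ the dual coordinates on the fibers, so that the
Euler field is $E = \sum y_i \partial_{y_i}$. The $1$-form $\theta = i_E\Omega$
has weight one, and thus
\[ \theta = \sum_{i,j} a_{ij}(x)\, y_i \, dx_j + \sum_i b_i(x)\, dy_i. \]
From $i_E\theta = 0$ we get $b_i = 0$. Cartan's formula gives
$d\theta = \Omega$, so $a_{ij} = \Omega(\partial_{y_i},\partial_{x_j})$ along the
zero section. This equals $\delta_{ij}$ by the construction of our
identification. Hence $\Omega = \sum dy_i \wedge dx_i$ is the canonical form.
(The sign convention does not matter, since $-1 \in \C^*$ takes $\Omega$ to
$-\Omega$.)

It follows that $\pi: T^*_M \to \fh^*$ is a Poisson map, as this can be checked
on a dense open subset. So the pull-back of linear functions is a Lie algebra
homomorphism $\fh \to \fg$. It integrates to a homomorphism $H \to G$, and $\pi$
is the moment map for the resulting action of $H$ on $T^*_M$. We saw in the
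proof of Theorem \ref{main} that the image of $\fh$ spans every tangent space of
$M$. Thus $H$ acts transitively on the complete variety $M$, which is therefore
of the form $H/Q$ with $Q$ parabolic.
\end{proof}

\end{document}
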